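\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title[A short proof of unanimity in majority dynamics]{A short proof of
  unanimity in majority dynamics on random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  In majority dynamics every vertex of a graph holds one of two opinions,
  and at each step all vertices switch to the prevailing opinion among
  their neighbors.

  Benjamini, Chan, O'Donnell, Tamuz and Tan proved that on $G(n,p)$ with
  $p \geq cn^{-1/2}$, uniformly random opinions become unanimous by time
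  four with probability at least $.4$. We give a short elementary proof,
  which yields unanimity by time three with probability close to one. By
  handicapping the leading opinion by a few votes, we can treat the
  neighborhood of a vertex as a fresh random sample.

  We also give brief proofs of their theorems on unimodular graphs and on
  $4$-regular graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a locally finite simple graph, and write $\partial(i)$
for the set of neighbors of $i \in V$. At each time $t=0,1,2,\ldots$
vertex $i$ holds an opinion $X_i(t) \in \{-1,+1\}$. Under {\em majority
dynamics},
\[
  X_i(t+1) = \sgn \sum_{j \in \partial(i)} X_j(t)
\]
when the sum is nonzero, and $X_i(t+1)=X_i(t)$ when it is zero. Once all
the vertices agree, they agree forever.

Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} studied this process
on the Erd\H{o}s--R\'enyi graph $G(n,p)$, with initial opinions that are
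i.i.d., uniform and independent of the graph. Let $\mu_0$ be the average
initial opinion. Their unanimity theorem~\cite[Theorem~2]{BCOTT} states
that if $p \geq cn^{-1/2}$, with $c$ and $n$ large, then with probability
at least $.4$ every vertex holds the opinion $\sgn(\mu_0)$ at time $4$. Our
main purpose is to give a simple proof of this theorem, in the following
stronger form.

\begin{maintheorem}[Unanimity in three steps]
  \label{thm:unanimity}
  For every $\eps>0$ there are $c$ and $n_0$ such that the following holds
  whenever $n \geq n_0$ and $cn^{-1/2} \leq p \leq 1$. With probability at
  least $1-\eps$ over $G \sim G(n,p)$ and the initial opinions,
  $X_i(t)=\sgn(\mu_0)$ for all $i \in V$ and all $t \geq 3$.
\end{maintheorem}

The proof in~\cite{BCOTT} rests on the Fourier analysis of the majority
function and on a bound for the spectral norm of a random matrix.
Fountoulakis, Kang and Makai~\cite{FKM} raised the probability to $1-\eps$,
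still at time $4$, using a local limit theorem. Berkowitz and
Devlin~\cite{BD} gave another proof through $p$-biased Fourier analysis,
and obtained time $3$ for $p \geq cn^{-1/3}$. Tran and Vu~\cite{TV} gave a
proof through the Berry--Esseen theorem, with one more time step.
Tamir~\cite{Tamir} obtained time $3$ for $p$ of order $n^{-1/2}$ in a
different model, where the graph is drawn anew at every step. We know of no
earlier proof of time $3$ at this density on a single graph. Longer
arguments reach sparser graphs~\cite{CKLT,Jaffe,KT}, and Goel and
Sah~\cite{GS} recently reached degrees $n^{\delta}$ for every $\delta>0$.

The proofs in~\cite{BCOTT,FKM,BD,TV} have two parts. The first estimates
the lead after one or two steps. The second deals with the dependence
between the opinions and the graph, by showing that a large lead grows
{\em however its holders are placed}. This takes a spectral bound or a
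union bound over sets of vertices. We replace the second part by a
comparison of monotone processes (Lemma~\ref{lem:amplify}), and the normal
approximation in the first part by the Cauchy--Schwarz inequality
(Lemma~\ref{lem:mean}). The only other tools are the inequalities of Markov
and Chebyshev, and no range of $p$ needs separate treatment.

Several ingredients come from earlier work. Fixing the initial opinions,
and splitting a neighborhood into two balanced parts and a surplus,
follows~\cite{FKM}. That paper also gives away two votes in the first step,
and applies Markov's inequality in the second. Shifted thresholds appear in
the ``almost positive'' vertices of~\cite{CKLT,KT}. Variance bounds like
Lemma~\ref{lem:variance} are proved by other means in~\cite{BD,TV}; ours
uses only that each edge affects two vertices, as in the read-$k$
inequalities of~\cite{GLSS}. Deleting a vertex to gain independence is the
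familiar cavity idea, applied to majority dynamics on trees by Kanoria and
Montanari~\cite{KM}. What seems to be new is to trap the process on the
smaller graph between two handicapped processes on the whole graph.

For completeness we also prove the remaining theorems of~\cite{BCOTT}. The
first extends the period two property of finite graphs, due to Goles and
Olivos~\cite{GO}. Its terms are defined in Section~\ref{sec:period}.

\begin{maintheorem}[The almost sure period two property]
  \label{thm:period}
  Under weighted majority dynamics on an $(\eps,W)$-regular unimodular
  random network with root $I$,
  \[
    \E{\#\{t : X_I(t+2) \neq X_I(t)\}} \leq \frac{W-\eps}{2\eps}.
  \]
  In particular, almost surely $X_I(t+2)=X_I(t)$ for all large $t$.
\end{maintheorem}

This contains Theorems~1 and~4 of~\cite{BCOTT}, with a better constant.
Here we claim no new idea: the proof is the energy argument
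of~\cite{GO,BCOTT}, reduced to two identities.

Finally, let $R(n,4)$ be the uniform distribution on connected $4$-regular
graphs with $n$ vertices. The next statement is~\cite[Theorem~3]{BCOTT}
without its expansion hypothesis.

\begin{maintheorem}[Disagreement on $4$-regular graphs]
  \label{thm:disagreement}
  Let $G_n$ be drawn from $R(n,4)$, or be any sequence of finite
  $4$-regular graphs whose girth tends to infinity. Fix $1/3<q<2/3$, and
  let each initial opinion be $+1$ with probability $q$, independently.
  With probability tending to one, both opinions are present at all times.
\end{maintheorem}

\section{Majority dynamics on $G(n,p)$}

Let $A$ be the adjacency matrix of $G \sim G(n,p)$. Until the proof of
Theorem~\ref{thm:unanimity} at the end of this section, the initial
opinions are a fixed vector $x \in \{-1,+1\}^V$, and only $G$ is random.

\subsection{Dynamics with a handicap}

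Suppose that the average opinion is $\alpha>0$. If the neighbors of a
vertex were a fresh random sample, their majority would be wrong with
probability $e^{-\Omega(\alpha^2np)}$. Such resampling is assumed in the
heuristic analysis of~\cite[Section~3.1]{BCOTT}. After time $0$ the sample
is not fresh, because the vertex has influenced the others. However, it
casts only one vote in each of their decisions, and we can afford to give
that vote away.

For an integer $k \geq 0$, define the {\em dynamics with handicap $k$} by
$Y^k(0)=x$ and
\[
  Y^k_i(t+1) =
  \begin{cases}
    +1 & \text{if } \sum_j A_{ij}Y^k_j(t) > k,\\
    -1 & \text{otherwise.}
  \end{cases}
\]
Let $\mu^k_t = \frac1n\sum_i Y^k_i(t)$. Induction on $t$ gives
$X_i(t) \geq Y^0_i(t)$, so it is enough for $+1$ to win in the process
$Y^0$. The next lemma recovers the bound for a fresh sample, at the price
of two votes.

\begin{lemma}
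  \label{lem:amplify}
  For $k \in \{0,2\}$, $0<\alpha \leq 1$, $t \geq 0$ and $v \in V$,
  \[
    \P{\mu^{k+2}_t \geq \alpha \text{ and } Y^k_v(t+1)=-1}
    \leq 5e^{-\alpha^2np/4}.
  \]
\end{lemma}
\begin{proof}
  Let $Z$ be the dynamics with handicap $k+1$ on the graph $G-v$, started
  from the restriction of $x$. It is independent of the edges at $v$. We
  claim that at every time $s$,
  \begin{equation}
    \label{eq:sandwich}
    Y^{k+2}_i(s) \leq Z_i(s) \leq Y^k_i(s)
    \qquad \text{for all } i \neq v.
  \end{equation}
  This is clear for $s=0$. If it holds at time $s$ then, as $v$ contributes
  at most one vote,
  \[
    \sum_j A_{ij}Y^{k+2}_j(s) - 1 \leq \sum_{j \neq v} A_{ij}Z_j(s)
    \leq \sum_j A_{ij}Y^k_j(s) + 1.
  \]
  So if the first sum exceeds $k+2$ then the second exceeds $k+1$, and if
  the second exceeds $k+1$ then the third exceeds $k$. This
  is~\eqref{eq:sandwich} at time $s+1$.

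  Write $z_j=Z_j(t)$. By~\eqref{eq:sandwich}, the event in the lemma
  implies
  \[
    \sum_{j \neq v} z_j \geq \alpha n-1
    \qquad\text{and}\qquad
    \sum_{j \neq v} A_{vj}z_j \leq 2.
  \]
  Condition on any $G-v$ for which the first inequality holds. The $z_j$
  are now fixed signs, and the $A_{vj}$ are still i.i.d. Put
  $\theta=\alpha/2$. By Markov's inequality and the bound
  $e^{u} \leq 1+u+u^2$ for $|u| \leq 1$, the second inequality has
  conditional probability at most
  \begin{align*}
    e^{2\theta}\prod_{j \neq v}\bigl(1+p(e^{-\theta z_j}-1)\bigr)
    &\leq \exp\bigl(2\theta-\theta p(\alpha n-1)+\theta^2np\bigr)\\
    &\leq e^{3/2}e^{-\alpha^2np/4}. \qedhere
  \end{align*}
\end{proof}

\subsection{The first step}

We will use Lemma~\ref{lem:amplify} twice, so we need a lead at time $1$
under a handicap of four. We bound its mean and its variance.

\begin{lemma}
  \label{lem:mean}
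  Let $\ell$ be an integer with $20 \leq \ell \leq \sqrt{np}$, and suppose
  that $\sum_j x_j \geq 2\ell/p$. Then
  $\E{\mu^4_1} \geq \ell/(20\sqrt{np})$.
\end{lemma}
\begin{proof}
  Fix a vertex $i$. Among the other vertices, say $m$ start with $-1$ and
  $m+b$ start with $+1$, so that $b \geq 2\ell/p-1$. Then
  \[
    \sum_j A_{ij}x_j = U-U'+B,
  \]
  where $U,U' \sim \Bin(m,p)$ and $B \sim \Bin(b,p)$ are independent. Since
  $bp \geq 2\ell-1$, Chebyshev's inequality gives
  \[
    \P{B \leq \ell+4} \leq \frac{bp}{(bp-\ell-4)^2}
    \leq \frac{2\ell-1}{(\ell-5)^2} \leq \frac14.
  \]
  Let $\rho=\P{|U-U'| \leq \ell}$. We have $Y^4_i(1)=+1$ if $U-U'>\ell$,
  and also if $|U-U'| \leq \ell$ and $B \geq \ell+5$. As $U-U'$ is
  symmetric,
  \[
    \P{Y^4_i(1)=+1} \geq \frac{1-\rho}{2}+\frac{3\rho}{4},
    \qquad\text{that is,}\qquad \E{Y^4_i(1)} \geq \frac{\rho}{2}.
  \]

  By Chebyshev's inequality, $U$ lies within $2\sqrt{np}$ of its mean with
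  probability at least $3/4$. Cover this range by disjoint intervals
  $J_1,\ldots,J_L$ of length $\ell$, with $L \leq 5\sqrt{np}/\ell$. If $U$
  and $U'$ fall in the same interval then $|U-U'| \leq \ell$. Hence, by
  Cauchy--Schwarz,
  \[
    \rho \geq \sum_{a=1}^L \P{U \in J_a}^2 \geq \frac{(3/4)^2}{L}
    \geq \frac{\ell}{10\sqrt{np}}. \qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:variance}
  $\Var[\mu^4_1] \leq 2/n$.
\end{lemma}
\begin{proof}
  Reveal the pairs of vertices one at a time, and let $\Delta_e(i)$ be the
  change in the conditional expectation of $Y^4_i(1)$ when the pair $e$ is
  revealed. Since $Y^4_i(1)$ depends only on the pairs containing $i$, we
  have $\Delta_e(i)=0$ unless $i \in e$. Martingale increments are
  orthogonal, so
  \begin{align*}
    \Var[n\mu^4_1] &= \sum_{e=\{i,j\}}\E{(\Delta_e(i)+\Delta_e(j))^2}\\
    &\leq 2\sum_i\sum_e \E{\Delta_e(i)^2}
    = 2\sum_i \Var[Y^4_i(1)] \leq 2n. \qedhere
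  \end{align*}
\end{proof}

\subsection{Three steps to unanimity}

\begin{proposition}
  \label{prop:three}
  Under the hypotheses of Lemma~\ref{lem:mean}, all vertices hold the
  opinion $+1$ at time $3$, except with probability at most
  \[
    3200\,p/\ell^2+20e^{-\ell^2/6400}+5ne^{-np/16}.
  \]
\end{proposition}
\begin{proof}
  Let $\alpha=\ell/(40\sqrt{np})$. The three terms come from the three
  steps.

  {\em Time $1$.} By Lemmas~\ref{lem:mean} and~\ref{lem:variance} and
  Chebyshev's inequality,
  \[
    \P{\mu^4_1<\alpha} \leq \frac{2}{\alpha^2n} = \frac{3200\,p}{\ell^2}.
  \]

  {\em Time $2$.} If $\mu^2_2<1/2$ then $Y^2_v(2)=-1$ for more than $n/4$
  vertices $v$. By Lemma~\ref{lem:amplify} with $k=2$ and Markov's
  inequality,
  \[
    \P{\mu^4_1 \geq \alpha \text{ and } \mu^2_2<1/2}
    \leq 20e^{-\alpha^2np/4} = 20e^{-\ell^2/6400}.
  \]

  {\em Time $3$.} By Lemma~\ref{lem:amplify} with $k=0$, summed over $v$,
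  \[
    \P{\mu^2_2 \geq 1/2 \text{ and } Y^0_v(3)=-1 \text{ for some } v}
    \leq 5ne^{-np/16}.
  \]
  Outside these three events, $X_v(3) \geq Y^0_v(3)=+1$ for every $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unanimity}]
  Fix an integer $\ell \geq 20$ so large that
  $3200/\ell^2+20e^{-\ell^2/6400} \leq \eps/4$, and let $c=8\ell/\eps$.
  Since $np \geq c\sqrt n$, for large $n$ we have $\ell \leq \sqrt{np}$ and
  $5ne^{-np/16} \leq \eps/4$.

  The values of $S=\sum_i X_i(0)$ are spaced two apart, and each has
  probability at most
  $2^{-n}\binom{n}{\lfloor n/2 \rfloor} \leq n^{-1/2}$. So for large $n$,
  \[
    \P{|S|<2\ell/p} \leq \frac{2\ell/p+1}{\sqrt n}
    \leq \frac{2\ell}{c}+\frac{1}{\sqrt n} \leq \frac{\eps}{2}.
  \]
  Condition on any initial opinions with $|S| \geq 2\ell/p$. By the
  symmetry between the two opinions we may assume that $S>0$.
  Proposition~\ref{prop:three} now gives unanimity on $+1$ at time $3$, and
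  hence at all later times, except with probability $\eps/2$.
\end{proof}

Proposition~\ref{prop:three} also applies to sparse graphs with a
prescribed lead. If $np \geq 17\log n$ and $p\sum_j x_j \to \infty$, it
gives unanimity at time $3$ with probability tending to one. Tran and
Vu~\cite{TV} obtain time $O(\log n/\log(np))$ under somewhat weaker
hypotheses on the density and the lead.

\section{The almost sure period two property}
\label{sec:period}

A {\em network} $N$ consists of a connected, locally finite graph, possibly
with loops, together with symmetric edge weights $w(i,j) \geq 0$ and
initial opinions. The opinions evolve by
\[
  X_i(t+1)=\sgn \sum_{j \in \partial(i)} w(i,j)X_j(t),
\]
and the weights are assumed to exclude ties. A random network with root $I$
is {\em unimodular} if the mass transport principle
\begin{equation}
  \label{eq:mtp}
  \mathbb{E}\sum_{j \in \partial(I)} f(N,I,j)
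  = \mathbb{E}\sum_{j \in \partial(I)} f(N,j,I)
\end{equation}
holds for every nonnegative, isomorphism-invariant Borel function $f$. It
is {\em $(\eps,W)$-regular} if $\mathbb{E}\sum_j w(I,j) \leq W$ and, almost
surely, $|\sum_j w(I,j)y_j| \geq \eps$ for all choices of signs $y_j$.

\begin{proof}[Proof of Theorem~\ref{thm:period}]
  Let $H_t=\sum_j w(I,j)X_j(t)$. Then $X_I(t+1)=\sgn H_t$, $|H_t| \geq \eps$
  and $\mathbb{E}|H_t| \leq W$. Apply~\eqref{eq:mtp} to the positive and
  negative parts of $w(i,j)X_i(t)X_j(t+1)$, each of which has expected sum
  at most $W$. This gives
  \[
    \E{X_I(t)H_{t+1}} = \E{X_I(t+1)H_t} = \mathbb{E}|H_t|.
  \]
  Since $X_I(t+2)=\sgn H_{t+1}$, it follows that
  \begin{align*}
    \mathbb{E}|H_{t+1}|-\mathbb{E}|H_t|
    &= \E{\bigl(X_I(t+2)-X_I(t)\bigr)H_{t+1}}\\
    &\geq 2\eps\,\P{X_I(t+2) \neq X_I(t)}.
  \end{align*}
  Sum over $t \geq 0$. The left side telescopes to at most $W-\eps$.
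\end{proof}

A unimodular transitive graph of degree $d$, with initial opinions whose
law is invariant under its automorphisms, satisfies~\eqref{eq:mtp};
see~\cite{AL}. Ordinary majority dynamics on it corresponds to unit
weights, with a loop added at each vertex when $d$ is even. Thus $\eps=1$
and $W \leq d+1$, and the bound in Theorem~\ref{thm:period} is at most
$d/2$.

\section{Majority dynamics on $R(n,4)$}

In a $4$-regular graph, the vertices of a cycle that share an opinion never
change it, because each of them has two neighbors on the cycle. As
in~\cite{BCOTT}, we look for such a cycle of each opinion. We find them by
counting trifurcations, in the manner of Burton and Keane~\cite{BK}. Call a
vertex of a graph {\em $r$-branching} if three otherwise disjoint paths of
length $r$ start from it.

\begin{lemma}
  \label{lem:forest}
  A forest with at most $n$ vertices has at most $n/r$ vertices that are
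  $r$-branching.
\end{lemma}
\begin{proof}
  Root each tree. At each vertex that has children, keep only one edge to a
  child, choosing a child with the longest descending path. The kept edges
  partition the vertices into descending paths. An $r$-branching vertex has
  at least two children that start descending paths with $r$ vertices. One
  of these children was not chosen, so it is the top of a path of the
  partition with at least $r$ vertices. There are at most $n/r$ such paths,
  and each top has at most one parent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disagreement}]
  Let $n$ be the number of vertices of $G_n$. For each fixed $r$, all but
  $o(n)$ of the balls of radius $r$ are trees, with probability tending to
  one. For growing girth this is immediate. For $R(n,4)$ it holds because
  the number of cycles of any fixed length is bounded in
  probability~\cite{Wormald}.

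  Let $F$ be the subgraph induced by the vertices that start with $+1$. Let
  $\theta$ be the probability that, in site percolation with parameter $q$
  on the rooted ternary tree, an infinite open path starts at the root.
  Since $3q>1$, we have $\theta>0$. Fix an integer $r>2/(q\theta^3)$, and
  condition on $G_n$.

  A vertex whose ball of radius $r$ is a tree is an $r$-branching vertex of
  $F$ with probability at least $q\theta^3$. These events are independent
  for vertices at distance more than $2r$, so the number that occur has
  variance $O(n)$. By Chebyshev's inequality, with probability tending to
  one $F$ has at least $q\theta^3n/2>n/r$ such vertices. By
  Lemma~\ref{lem:forest}, $F$ then contains a cycle. Since $3(1-q)>1$, the
  same argument gives a cycle with opinion $-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks},
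Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{BCOTT}
I.~Benjamini, S.-O.~Chan, R.~O'Donnell, O.~Tamuz and L.-Y.~Tan,
\emph{Convergence, unanimity and disagreement in majority dynamics on
unimodular graphs and random graphs}, Stochastic Process. Appl.
\textbf{126} (2016), 2719--2733; arXiv:1405.2486.

\bibitem{BD}
R.~Berkowitz and P.~Devlin, \emph{Central limit theorem for majority
dynamics: bribing three voters suffices}, arXiv:2010.08172.

\bibitem{BK}
R.~M.~Burton and M.~Keane, \emph{Density and uniqueness in percolation},
Comm. Math. Phys. \textbf{121} (1989), 501--505.

\bibitem{CKLT}
D.~Chakraborti, J.~H.~Kim, J.~Lee and T.~Tran, \emph{Majority dynamics on
sparse random graphs}, arXiv:2105.12709.

\bibitem{FKM}
N.~Fountoulakis, M.~Kang and T.~Makai, \emph{Resolution of a conjecture on
majority dynamics: rapid stabilisation in dense random graphs},
arXiv:1910.05820.

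\bibitem{GLSS}
D.~Gavinsky, S.~Lovett, M.~Saks and S.~Srinivasan, \emph{A tail bound for
read-$k$ families of functions}, Random Structures Algorithms \textbf{47}
(2015), 99--108.

\bibitem{GS}
G.~Goel and A.~Sah, \emph{Majority dynamics on sparse random graphs},
arXiv:2609.14957.

\bibitem{GO}
E.~Goles and J.~Olivos, \emph{Periodic behaviour of generalized threshold
functions}, Discrete Math. \textbf{30} (1980), 187--189.

\bibitem{Jaffe}
S.~Jaffe, \emph{A new bound in majority dynamics on random graphs},
arXiv:2503.14401.

\bibitem{KM}
Y.~Kanoria and A.~Montanari, \emph{Majority dynamics on trees and the
dynamic cavity method}, Ann. Appl. Probab. \textbf{21} (2011), 1694--1748.

\bibitem{KT}
J.~H.~Kim and B.~Tran, \emph{A new density limit for unanimity in majority
dynamics on random graphs}, arXiv:2503.07447.

\bibitem{Tamir}
R.~Tamir, \emph{Fast convergence to unanimity in dense Erd\H{o}s--R\'enyi
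graphs}, arXiv:2210.05992.

\bibitem{TV}
B.~Tran and V.~Vu, \emph{The ``Power of Few'' phenomenon: the sparse case},
arXiv:2302.05605.

\bibitem{Wormald}
N.~C.~Wormald, \emph{Models of random regular graphs}, Surveys in
Combinatorics 1999, Cambridge University Press, 1999, 239--298.

\end{thebibliography}

\end{document}
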